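# The truncated Newton–CG method is of optimal order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanke's truncated Newton–CG method (1997), also called CG-REGINN, is a standard solver for nonlinear ill-posed equations. Only suboptimal convergence rates have been known for it. We prove that it is order optimal under the usual nonlinearity condition, even if the inner iterations are cut short arbitrarily. The same theorem gives optimal rates for the steepest descent and minimal error methods with noisy data. We also bound the total number of CG steps. Two counterexamples show that the smoothness range cannot be enlarged and that the tangential cone condition alone does not suffice.

## 1. The problem and previous results

Let $X,Y$ be real Hilbert spaces. Let $F$ be a $Y$-valued map, Fréchet differentiable on an open ball $B_R(x^\dagger)\subset X$. We want to recover $x^\dagger$ from data $y^\delta$ with $\|y^\delta-F(x^\dagger)\|\le\delta$, where $\delta>0$. For iterates $x_n$ write
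$$A=F'(x^\dagger),\quad A_n=F'(x_n),\quad e_n=x^\dagger-x_n,\quad b_n=y^\delta-F(x_n),\quad \beta_n=\|b_n\|.$$

The **truncated Newton–CG method** [6] applies conjugate gradients for the normal equation (CGNE) to $A_ns=b_n$, starting from $0$. It takes the first CG iterate $s$ with $\|b_n-A_ns\|\le\eta_n\beta_n$, where $0<\eta_n<1$, and sets $x_{n+1}=x_n+s$. It stops at
$$N=\min\{n:\beta_n\le\tau\delta\}.\tag{1}$$

Under the source condition $e_0=(A^*A)^\nu w$, the best possible worst-case error has order
$$\|w\|^{1/(2\nu+1)}\,\delta^{2\nu/(2\nu+1)},\tag{2}$$
already for linear problems [2, §3.2]. The standard hypothesis for proving rates, going back to [8], is
$$\|(F'(x)-A)h\|\le K\|x-x^\dagger\|\,\|Ah\|\qquad(x\in B_R(x^\dagger),\ h\in X).\tag{R}$$
Its stronger *two-point form* allows any point of the ball in place of $x^\dagger$. The best previous results that I know are these.

* **Convergence.** Hanke [6] proved convergence of Newton–CG, without a rate, for $\eta_n=\eta$ and $\tau\eta^2>2$. He assumed the tangential cone condition
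$$\|F(\tilde x)-F(x)-F'(x)(\tilde x-x)\|\le K\|\tilde x-x\|\,\|F(\tilde x)-F(x)\|.\tag{T}$$
Lechleiter and Rieder [12] extended this convergence theory.
* **Rates for Newton–CG.** Under the two-point form of (R), Rieder [15] obtained $O(\delta^{2(\nu-\nu_0)/(2\nu+1)})$ for $\nu_0<\nu\le1/2$, with a loss $\nu_0>0$.
* **Linear inner solvers.** Jin [10] calls the order optimality of inexact Newton regularization a longstanding question. Hanke [7] settled it for Levenberg–Marquardt. Jin [10] settled it for four linear inner solvers, assuming two-point (R), $\nu\le1/2$, $\tau\eta>2$ and small $K\|w\|$. Neither result covers CG.
* **Steepest descent and minimal error.** Neubauer and Scherzer [14] proved a rate for exact data. George and Sabari [4] record that rates for noisy data were unknown, and treat modified methods. For $\nu=1/2$, the rate $O(\sqrt\delta)$ is known for a family of variable step sizes [11] and for a safeguarded Anderson acceleration [3].

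The proofs for linear inner solvers multiply spectral filters that are bounded by one. CG polynomials depend on the data and have no such bound. Losing a constant factor in each Newton step is not affordable, because over $\log(1/\delta)$ steps it costs a power of $\delta$.

## 2. New results

Fix $0<\eta\le1$ and $\tau$ with $\tau\eta>1$, and put
$$\gamma=\tfrac12(\eta-1/\tau)\in(0,\eta/2),\qquad L=1+1/\gamma>3.$$
We consider any iteration $x_{n+1}=x_n+s$, stopped by (1), in which each step has one of two forms.

* **CG step.** The step $s$ is the $k$-th CGNE iterate $s_k$ for $A_ns=b_n$, where $k=k_n\ge1$ is any index with $\|b_n-A_ns_{k-1}\|\ge\eta\beta_n$.
* **Minimal error step**, allowed if $\eta\le1/2$. Here $s=tA_n^*b_n$ with $t=\beta_n^2/\|A_n^*b_n\|^2$.

This includes Newton–CG with tolerances $\eta_n\in[\eta,1)$, with or without a cap on the number of inner steps. It also includes steepest descent for every $\tau>1$ (take $k_n=1$, $\eta=1$) and the minimal error method for every $\tau>2$.

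Define
$$\mathcal E(\delta)=\inf_{\alpha>0}\Big\{\sqrt\alpha\,\|(\alpha+A^*A)^{-1/2}e_0\|+\frac{\delta}{\sqrt\alpha}\Big\}.$$

**Theorem 1.** *Assume (R), $L\|e_0\|<R$ and*
$$\varepsilon:=KL\|e_0\|\le\gamma^2/1200.\tag{3}$$
*Then the iteration is well defined, $N$ is finite, and*
$$\|x_N-x^\dagger\|\le C\,\mathcal E(\delta),$$
*where $C$ depends only on $\tau$ and $\eta$.*

**Corollary 2 (order optimality).** *Assume the hypotheses of Theorem 1. Let $e_0=\varphi(A^*A)w$ with $w\ne0$, where $\varphi$ is continuous and increasing on $[0,\infty)$, $\varphi(0)=0$, and $\varphi(\lambda)/\sqrt\lambda$ is nonincreasing. With $\Theta(\lambda)=\sqrt\lambda\,\varphi(\lambda)$,*
$$\|x_N-x^\dagger\|\le2C\|w\|\,\varphi\big(\Theta^{-1}(\delta/\|w\|)\big).$$
*In particular, the optimal order (2) is attained for every $0<\nu\le1/2$.*

*Proof.* Treating $\lambda\le\alpha$ and $\lambda>\alpha$ separately gives $\alpha\varphi(\lambda)^2/(\alpha+\lambda)\le\varphi(\alpha)^2$. Hence $\mathcal E(\delta)\le\|w\|\varphi(\alpha)+\delta/\sqrt\alpha$. Choose $\alpha$ with $\Theta(\alpha)=\delta/\|w\|$. ∎

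The corollary covers logarithmic source conditions and needs no smallness of $\|w\|$. If one assumes only $e_0\perp\ker A$, dominated convergence still gives $\mathcal E(\delta)\to0$ as $\delta\to0$.

**Theorem 3 (total work).** *In Theorem 1, consider Newton–CG with $\eta\le\eta_n\le\bar\eta<1$, and assume also $6\varepsilon\le1-\bar\eta$. Then $N=O(\log(1/\delta))$ as $\delta\to0$, and*
$$\sum_{n<N}k_n\le C(\tau,\eta,\bar\eta)\,\|A\|\,\mathcal E(\delta)/\delta .$$

For $0<\nu\le1/2$ this is $O(\delta^{-1/(2\nu+1)})$. That matches the classical bound for a single run of CGNE on a linear problem [2, Ch. 7].

**Theorem 4 (linear problems).** *If $F$ is linear, the order (2) is attained for every $\nu>0$, with a constant depending only on $\tau,\eta,\nu$.*

**Theorem 5 (sharpness).** *Consider Newton–CG with $\eta_n=\eta<1$ and $\tau\eta>1$. There are a compact injective $A$ and an initial error $e_0$ with $\|e_0\|=1$ and $A^*Ae_0=e_0$, so that every Hölder source condition holds, with the following property. For every $K>0$ there are smooth maps $F_1,F_2$ on $B_{L+1}(x^\dagger)$, with derivative $A$ at $x^\dagger$, such that for the data $y^\delta=F_i(x^\dagger)$:*

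*(a) $F_1$ satisfies (R), and the error is not $O(\delta^\sigma)$ for any $\sigma>1/2$;*

*(b) $F_2$ is injective and satisfies (T), and the error is not $O(\delta^\sigma)$ for any $\sigma>0$.*

### Origin of the method

The approach is taken from the analysis of kernel partial least squares by Singer, Krivobokova and Munk [16], which builds on [13, 5, 1]. They study CG when both the operator and the data are perturbed. They split the spectrum below the first root of the residual polynomial $p$, use $|p'(0)|$ as the regularization parameter, and pass between the perturbed and the true operator by comparing resolvents. We do the same, with the Jacobian $A_n$ as the perturbed operator.

The new ingredient is Lemma 7. It shows that a CG run is nonexpansive in a resolvent norm, with constant exactly one, up to a term linear in the perturbation. This estimate can be iterated over arbitrarily many Newton steps.

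Splitting the orthogonality relation at the first root is due to Nemirovskii [13]; see also [9]. Lemma 6 refines the monotonicity computations of [6, 12]. Tracking a source norm along an iteration appears in [14, 15, 11].

## 3. One linear step

Let $B:X\to Y$ be bounded. Let $b=Be+z$, with $\beta=\|b\|>0$ and $\zeta=\|z\|$. CGNE starts from $s_0=0$ and $h_0=b$. With $r_j=b-Bs_j$, it computes
$$s_{j+1}=s_j+\frac{\|B^*r_j\|^2}{\|BB^*h_j\|^2}B^*h_j,\qquad h_{j+1}=r_{j+1}+\frac{\|B^*r_{j+1}\|^2}{\|B^*r_j\|^2}h_j.\tag{4}$$

We use the following standard facts [5, Ch. 2], [2, Ch. 7]. If $B^*r_j\ne0$ for all $j<k$, then for $j\le k$:

* $s_j$ is defined and minimizes $\|b-Bs\|$ over $\mathcal K_j=\operatorname{span}\{(B^*B)^iB^*b:0\le i<j\}$;
* $r_j=p_j(BB^*)b$, where the polynomial $p_j$ generated by (4) has degree $j$, satisfies $p_j(0)=1$, and has all its roots in $(0,\|B\|^2]$.

Put $\rho_j=\|r_j\|$. The $\rho_j$ are nonincreasing. Since $r_j\perp B\mathcal K_j$,
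$$\langle r_i,r_j\rangle=\rho_j^2\qquad(i\le j).\tag{5}$$

The *polynomial of a step* is $p=p_k$ for a CG step, and $p(\lambda)=1-t\lambda$ for a minimal error step. In both cases write
$$p(\lambda)=\prod_j(1-\lambda/\lambda_j)=(1-\lambda/\lambda_1)\,\tilde p(\lambda)=1-\lambda q(\lambda),\qquad t=|p'(0)|=\sum_j\lambda_j^{-1},$$
where $\lambda_1$ is the smallest root. Then $t\ge\|B\|^{-2}$, and $s=B^*v$ with $v=q(BB^*)b$. Moreover,
$$\langle p(BB^*)b,\tilde p(BB^*)b\rangle\ge0.\tag{6}$$
For a CG step the left side equals $\rho_k^2$, because $(\tilde p-p)(BB^*)b\in B\mathcal K_k$. For a minimal error step it equals $\beta^2-t\|B^*b\|^2=0$.

Call a CG step *exceptional* if both $\rho_k<\zeta$ and $\zeta>\eta\beta/3$.

**Lemma 6.** *Suppose $\zeta\le(\eta-\gamma)\beta$. Then both kinds of step are well defined, and CGNE reaches $\rho_k<\eta\beta$ in finitely many iterations. Every step satisfies*
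$$\|v\|\le t\beta,\qquad\|s\|\le\|e\|/\gamma,\qquad\gamma^2t\beta^2\le\|e\|^2.\tag{7}$$
*Every step that is not exceptional satisfies*
$$\gamma^2t\beta^2\le\|e\|^2-\|e-s\|^2.\tag{8}$$

*Proof.* If $\rho_j\ge\eta\beta$, then (5) gives
$$\langle B^*r_j,e\rangle=\langle r_j,b-z\rangle\ge\rho_j(\rho_j-\zeta)>0.$$
So $B^*r_j\ne0$, and the steps are well defined.

Consider a CG step. Unrolling (4) gives $q=\sum_{i<k}a_ip_i$ with all $a_i>0$. Thus $v=\sum a_ir_i$ and $t=q(0)=\sum a_i$, whence $\|v\|\le t\beta$.

Put $S=\sum a_i\rho_i^2$. For $i<k$ we have $\rho_i\ge\eta\beta$, so $\zeta\le(1-\gamma/\eta)\rho_i$. By (5),
$$\|s\|^2=\langle r_0-r_k,v\rangle=\sum a_i(\rho_i^2-\rho_k^2)\le S,$$
$$\langle e,s\rangle=\langle b-z,v\rangle\ge\sum a_i\rho_i(\rho_i-\zeta)\ge(\gamma/\eta)S.$$
By Cauchy–Schwarz, $\sqrt S\le(\eta/\gamma)\|e\|$. Since $S\ge t\eta^2\beta^2$, this proves (7). As $t\ge k\|B\|^{-2}$, the last bound in (7) shows that $\rho_{k-1}\ge\eta\beta$ holds for only finitely many $k$.

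The same two displays give
$$\|e\|^2-\|e-s\|^2=2\langle e,s\rangle-\|s\|^2\ge\sum a_i(\rho_i^2-2\zeta\rho_i+\rho_k^2).$$
If $\rho_k\ge\zeta$, each bracket is at least $(\rho_i-\zeta)^2\ge\gamma^2\beta^2$. If $\zeta\le\eta\beta/3$, each bracket is at least $\eta^2\beta^2/3\ge\gamma^2\beta^2$. This proves (8).

For a minimal error step we have $v=tb$, $\|s\|^2=t\beta^2$ and $\zeta\le(\frac12-\gamma)\beta$. Therefore
$$\|e\|^2-\|e-s\|^2\ge t\beta(\beta-2\zeta)\ge2\gamma t\beta^2,$$
which gives (8) and (7). ∎

**Lemma 7 (nonexpansiveness).** *Let $\omega:[0,\infty)\to(0,\infty)$ be continuous and nonincreasing, with $\lambda\omega(\lambda)\le1$. Put $|h|_B^2=\langle\omega(B^*B)h,h\rangle$. Then $|B^*g|_B\le\|g\|$ for all $g\in Y$, and every step satisfies*
$$|e-s|_B\le|e|_B+2t\zeta.$$

*Proof.* The first claim follows from $\lambda\omega(\lambda)\le1$.

Let $P$ and $Q$ be the spectral projections of $B^*B$ and $BB^*$ for the interval $[0,\lambda_1]$. Let $\mu_e$ be the spectral measure of $B^*B$ at $e$, and $\mu_b$ that of $BB^*$ at $b$. Write $u=\lambda/\lambda_1$.

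*Below the first root.* On $[0,\lambda_1]$ we have $0\le\tilde p\le1$, $0\le p\le1-u$ and $p\ge1-t\lambda$. In particular $0\le q\le t$ there. From
$$P(e-s)=p(B^*B)Pe-B^*q(BB^*)Qz$$
we obtain
$$|P(e-s)|_B\le\Big(\int_{u\le1}(1-u)^2\omega\,d\mu_e\Big)^{1/2}+t\|Qz\|.\tag{9}$$

*Above the first root.* Inequality (6) says that $\int(1-u)\tilde p^2\,d\mu_b\ge0$. Hence
$$\int_{u>1}(u-1)\tilde p^2\,d\mu_b\le\int_{u\le1}(1-u)\tilde p^2\,d\mu_b\le\|Qb\|^2.\tag{10}$$
Put $\psi(\lambda)=(\omega(\lambda)/\lambda)^{1/2}$ for $\lambda>\lambda_1$, and $\psi=0$ otherwise. Put $c=(\omega(\lambda_1)/\lambda_1)^{1/2}$. Then $\psi\le c\le1/\lambda_1\le t$. For $u>1$,
$$\psi^2p^2=\frac{\omega(\lambda)}{\lambda_1}\,\frac{(u-1)^2}{u}\,\tilde p^2\le c^2(u-1)\tilde p^2.$$
So (10) gives
$$\|(\psi p)(BB^*)b\|\le c\|Qb\|\le c\|BPe\|+t\|Qz\|.$$
Since $\omega$ is nonincreasing, $c^2\|BPe\|^2\le\int_{u\le1}u\,\omega\,d\mu_e$.

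We also have $|(I-P)h|_B=\|\psi(BB^*)Bh\|$ for every $h$, and $B(e-s)=p(BB^*)b-z$. Therefore
$$|(I-P)(e-s)|_B\le\Big(\int_{u\le1}u\,\omega\,d\mu_e\Big)^{1/2}+t\|Qz\|+t\|(I-Q)z\|.\tag{11}$$

Combine (9) and (11) by the triangle inequality in $\mathbb R^2$:
$$|e-s|_B\le\Big(\int_{u\le1}\big[(1-u)^2+u\big]\omega\,d\mu_e\Big)^{1/2}+\sqrt3\,t\zeta.$$
Finally, $(1-u)^2+u\le1$ on $[0,1]$. ∎

## 4. Proof of Theorem 1

Put $E_n=\|e_n\|^2$, $\varepsilon_n=K\|e_n\|$ and $\zeta_n=\|b_n-A_ne_n\|$. We apply Section 3 with $(B,b,e)=(A_n,b_n,e_n)$, and write $t_n$ for the resulting $t$.

### Step 1. Consequences of (R)

Let $\mathcal B$ be the closed ball of radius $L\|e_0\|$ about $x^\dagger$. For $x,\tilde x\in\mathcal B$, (R) and the mean value inequality give
$$\|F(\tilde x)-F(x)-A(\tilde x-x)\|\le K\max\{\|x-x^\dagger\|,\|\tilde x-x^\dagger\|\}\,\|A(\tilde x-x)\|.\tag{12}$$
If $x_n\in\mathcal B$, then $\varepsilon_n\le\varepsilon\le1/3$, and so
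$$\|Ae_n\|\le\tfrac32(\beta_n+\delta),\qquad\zeta_n\le\delta+2\varepsilon_n\|Ae_n\|.\tag{13}$$
If also $\beta_n>\tau\delta$, then, using $1/\tau=\eta-2\gamma$ and $6\varepsilon\le\gamma$,
$$\|Ae_n\|\le3\beta_n,\qquad\zeta_n\le\delta+6\varepsilon_n\beta_n\le(\eta-\gamma)\beta_n.\tag{14}$$

### Step 2. Only the last step can be exceptional

Suppose $\|e_n\|\le\|e_0\|$ and $\beta_n>\tau\delta$. By (14), Lemma 6 applies. The step $s$ is defined and $\|e_{n+1}\|\le L\|e_n\|$, so $x_{n+1}\in\mathcal B$.

For a CG step, $A_ns$ is an orthogonal projection of $b_n$. Thus $\|As\|\le\frac32\|A_ns\|\le\frac32\beta_n$. By (12) and (R),
$$\beta_{n+1}\le\rho_k+2\varepsilon\|As\|\le\rho_k+3\varepsilon\beta_n.\tag{15}$$

Suppose the step is exceptional. Then $\eta\beta_n/3<\delta+6\varepsilon\beta_n$. Since $6\varepsilon\le\eta/6$, this forces $\beta_n<6\delta/\eta$. Using $\rho_k<\zeta_n$ in (15), we get
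$$\beta_{n+1}\le\delta+9\varepsilon\beta_n\le(1+54\varepsilon/\eta)\delta\le(1+\gamma)\delta\le\tau\delta.$$
So the iteration stops at $n+1$.

By induction, the iteration is well defined, stays in $\mathcal B$, and satisfies (8) at every step except possibly a final one. Each step satisfying (8) lowers $E_n$ by at least $\gamma^2\tau^2\delta^2/(2\|A\|)^2$. Hence $N<\infty$.

For $N\ge1$, put $\Delta_n=E_n-E_{n+1}$ for $n\le N-2$, and $\Delta_{N-1}=E_{N-1}$. By (7) and (8),
$$E_0\ge\dots\ge E_{N-1}>0,\qquad E_N\le L^2E_{N-1},\qquad\gamma^2t_n\beta_n^2\le\Delta_n\quad(n<N).\tag{16}$$
Comparison with integrals gives, for $a>1$,
$$\sum_{n<N}\frac{\Delta_n}{\sqrt{E_n}}\le2\sqrt{E_0},\qquad\sum_{n<N}\frac{\Delta_n}{E_n^a}\le\frac a{a-1}\,E_{N-1}^{1-a}.\tag{17}$$

### Step 3. Transfer to a fixed norm

Fix $\alpha>0$ and take $\omega(\lambda)=(\alpha+\lambda)^{-1}$. Write
$$W=(\alpha+A^*A)^{-1},\quad W_n=(\alpha+A_n^*A_n)^{-1},\quad|h|^2=\langle Wh,h\rangle,\quad|h|_n^2=\langle W_nh,h\rangle.$$
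By (R), $(1-\varepsilon_n)^2W^{-1}\le W_n^{-1}\le(1+\varepsilon_n)^2W^{-1}$. Inversion reverses the operator order, and $\varepsilon_n\le1/3$. Hence
$$\tfrac34|h|\le|h|_n\le\tfrac32|h|,\qquad-4\varepsilon_nW\le W-W_n\le4\varepsilon_nW.$$
The second relation implies that $\langle(W-W_n)g,h\rangle$ has absolute value at most $4\varepsilon_n|g|\,|h|$.

Let $n<N$ and $s=e_n-e_{n+1}$. By Lemma 7,
$$\begin{aligned}|e_{n+1}|^2-|e_n|^2&=|e_{n+1}|_n^2-|e_n|_n^2-\langle(W-W_n)s,\,e_n+e_{n+1}\rangle\\&\le\big(3t_n\zeta_n+4\varepsilon_n|s|\big)\big(|e_n|+|e_{n+1}|\big).\end{aligned}$$
By Lemma 7 and (7), $|s|\le\frac43|s|_n\le\frac43t_n\beta_n$. Dividing by $|e_n|+|e_{n+1}|>0$ and using (14) gives
$$|e_{n+1}|\le|e_n|+t_n(3\delta+24\varepsilon_n\beta_n).\tag{18}$$

For every $h$, Cauchy–Schwarz gives $\|h\|^2\le|h|\,(\sqrt\alpha\|h\|+\|Ah\|)$. Therefore
$$\|h\|^2\le\alpha|h|^2+2|h|\,\|Ah\|.\tag{19}$$

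### Step 4. Summing the perturbations

Put $G=|e_0|+\delta/\alpha$ and $\Lambda=7000/\gamma^2$. Note that $\delta\le\alpha G$.

If $N\ge1$ and $E_{N-1}\le\Lambda\alpha G^2$, then (16) gives $E_N\le L^2\Lambda\alpha G^2$.

Otherwise $E_n>\Lambda\alpha G^2$ for all $n<N$. We show by induction that $|e_j|\le2G$ for all $j\le N$. This is clear for $j=0$. Suppose it holds for all $n<j$. For these $n$, (19) and (14) give
$$E_n\le4\alpha G^2+12G\beta_n\le\tfrac12E_n+12G\beta_n,$$
so $\beta_n\ge E_n/(24G)$. By (16) and (17),
$$\sum_{n<j}3\delta t_n\le\frac{3\delta(24G)^2}{\gamma^2}\sum_{n<N}\frac{\Delta_n}{E_n^2}\le\frac{3456\,\delta G^2}{\gamma^2\Lambda\alpha G^2}\le\frac G2,$$
$$\sum_{n<j}24\varepsilon_nt_n\beta_n\le\frac{576KG}{\gamma^2}\sum_{n<N}\frac{\Delta_n}{\sqrt{E_n}}\le\frac{1152K\|e_0\|}{\gamma^2}\,G\le\frac G2.$$
The last inequality uses (3) and $L>3$. Summing (18) gives $|e_j|\le2G$, which closes the induction.

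By (13), $\|Ae_N\|\le3\tau\delta$. So (19) yields
$$E_N\le4\alpha G^2+12\tau\delta G\le(4+12\tau)\alpha G^2.$$

In both cases $\|e_N\|\le C\sqrt\alpha\,G$, with $C=\max\{L\sqrt\Lambda,\sqrt{4+12\tau}\}$. Taking the infimum over $\alpha$ proves Theorem 1. ∎

## 5. Proofs of Theorems 3 and 4

**Proof of Theorem 3.** By (15), $\beta_{n+1}\le\theta\beta_n$ with $\theta=(1+\bar\eta)/2<1$. This gives the bound on $N$. It also gives $\beta_n\ge\tau\delta\,\theta^{-(N-1-n)}$ for $n<N$.

Fix $n<N$. The sequence $x_0,\dots,x_n$ is a complete admissible run for the noise level $\beta_n/\tau>\delta$. Replacing $\alpha$ by $m\alpha$ in the definition of $\mathcal E$ shows that $\mathcal E(m\delta)\le\sqrt m\,\mathcal E(\delta)$ for $m\ge1$. So Theorem 1 gives
$$\|e_n\|\le C\sqrt{\beta_n/(\tau\delta)}\;\mathcal E(\delta).$$

Substitute $\lambda=\|A_n\|^2\sin^2\vartheta$ and consider the classical polynomial
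$$U_j(\lambda)=\frac{\sin((2j+1)\vartheta)}{(2j+1)\sin\vartheta}.$$
It has degree $j$ and $U_j(0)=1$. On $[0,\|A_n\|^2]$ it satisfies $|U_j|\le1$ and $\sqrt\lambda\,|U_j|\le\|A_n\|/(2j+1)$. The minimizing property of CGNE with $j=k_n-1$ gives
$$\eta\beta_n\le\rho_{k_n-1}\le\zeta_n+\frac{\|A_n\|\,\|e_n\|}{2k_n-1}.$$
With (14), this yields
$$k_n\le\frac{2\|A\|\,\|e_n\|}{\gamma\beta_n}\le\frac{2C\|A\|\,\mathcal E(\delta)}{\gamma\tau\delta}\,\theta^{(N-1-n)/2}.$$
Sum over $n$. ∎

**Proof of Theorem 4.** Here $K=0$, $A_n=A$ and $\zeta_n\le\delta$, so (13)–(17) hold. By Corollary 2 we may assume $m:=2\nu>1$.

Use the norm $|\cdot|$ of Lemma 7 with $\omega(\lambda)=\alpha^{m-1}(\alpha+\lambda)^{-m}$, and put $G=|e_0|+\delta/\alpha$. Then
$$|e_{n+1}|\le|e_n|+2t_n\delta,\qquad\sqrt\alpha\,G\le\alpha^\nu\|w\|+\delta/\sqrt\alpha.$$
For $M\ge1$, splitting the spectrum at $M\alpha$ gives
$$\|h\|^2\le(2M)^m\alpha|h|^2+\frac{\|Ah\|^2}{M\alpha}.\tag{20}$$

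Repeat Step 4 with a constant $\Lambda\ge2^{m+3}$. The first case is unchanged. In the second case, suppose $|e_n|\le2G$ for $n<j$. Apply (20) to $e_n$ with $(2M)^m=E_n/(8\alpha G^2)$. Together with (14), this gives
$$\beta_n^2\ge\frac{\alpha E_n}{36}\Big(\frac{E_n}{8\alpha G^2}\Big)^{1/m}.$$
By (16) and (17) with $a=1+1/m$,
$$\sum_{n<j}2t_n\delta\le72(m+1)\gamma^{-2}(8/\Lambda)^{1/m}\,G.$$
This is at most $G$ if $\Lambda=\Lambda(m,\gamma)$ is large enough. So $|e_N|\le2G$ by induction.

Now (20) with $M=1$ gives $E_N\le(2^{m+2}+9\tau^2)\alpha G^2$. Optimizing over $\alpha$ gives (2). ∎

## 6. Proof of Theorem 5

Let $X=Y=\mathbb R\times\ell^2$, with points $x=(\xi,u)$. Put
$$(Du)_i=2^{-i}u_i\quad(i\ge1),\qquad A(\xi,u)=(\xi,Du),\qquad x^\dagger=0,\qquad x_0=(1,0).$$
Both maps will equal $A$ on the ball $\|x\|<1/2$, and the data are $y^\delta=0$. The first Newton step will enter this ball with an error that is not smooth. The next lemma shows that later steps cannot repair this.

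**Lemma 8.** *Suppose $x_1=(\xi,u)$ with $\|x_1\|<1/2$ and all $u_i\neq0$. If $\|x_N\|=O(\delta^\sigma)$ as $\delta\to0$ for some $0<\sigma<1$, then $|u_i|=O(2^{-i\sigma/(1-\sigma)})$.*

*Proof.* Run the iteration without the stopping rule (1). In the ball $\|x\|<1/2$ we have $\zeta_n=0$. So for $n\ge1$, (8) holds, the iterates stay in this ball, and $\beta_{n+1}\le\eta\beta_n$.

Each $x_n$ is a nonzero polynomial in $A^*A$ applied to $x_1$. Since all $u_i\neq0$, we have $x_n\ne0$ and $\beta_n>0$. For large $n$, the choice $\delta=\beta_n/\tau$ gives $N=n$. Hence $E_n\le C_1\beta_n^{2\sigma}$ for all $n\ge1$.

Put $T_n=\sum_{j=1}^{n-1}t_j$. By (8) and the integral comparison used in (17),
$$T_{n+1}\le C_2\sum_{j=1}^n(E_j-E_{j+1})E_j^{-1/\sigma}\le C_3E_n^{-(1-\sigma)/\sigma}.\tag{21}$$

We have $T_1=0$, and $T_n\to\infty$ because $t_j\ge\|A\|^{-2}=1$. Given $i$, let $n$ be the largest index with $T_n\le4^i/2$. The $i$-th $\ell^2$-coordinate of $x_n$ is
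$$u_i\prod_\lambda(1-4^{-i}/\lambda),$$
where $\lambda$ runs over all roots of the polynomials of steps $1,\dots,n-1$. Since $\sum_\lambda1/\lambda=T_n$, the product is at least $1-4^{-i}T_n\ge1/2$. So $u_i^2\le4E_n$.

Finally $T_{n+1}>4^i/2$, so (21) gives $E_n\le C_4\,4^{-i\sigma/(1-\sigma)}$. ∎

Let $a=(1/(2i))_{i\ge1}$, so that $\|a\|<1$. Let $\chi:\mathbb R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[\frac34,\infty)$. Let $\kappa>0$ be small.

**(a)** Define $F_1(\xi,u)=(\xi,\;Du+\kappa\chi(\xi)a)$. If $h$ has first coordinate $h_0$, then
$$\|(F_1'(x)-A)h\|\le\kappa|\chi'(\xi)|\,|h_0|\le\kappa\|\chi''\|_\infty\|x\|\,\|Ah\|.$$
So (R) holds for small $\kappa$.

We have $A_0=A$ and $b_0=-(1,\kappa a)$. The first CG iterate is $-t(1,\kappa Da)$. As $\kappa\to0$, we have $t\to1$ and the linear residual tends to $0$. For small $\kappa$ this iterate is therefore accepted, and
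$$x_1=(1-t,\,-t\kappa Da),\qquad\|x_1\|<1/2.$$
Its coordinates satisfy $|u_i|=t\kappa2^{-i}/(2i)$. For $1/2<\sigma<1$ we have $\sigma/(1-\sigma)>1$, so Lemma 8 excludes the rate $O(\delta^\sigma)$. All faster rates are then excluded too.

**(b)** Put $\ell=\langle a,u\rangle$, and take $\kappa\le1$ with $\kappa(L+1)\|\chi'\|_\infty\le1/2$. On $B_{L+1}(0)$ the equation
$$f+\kappa\chi(f)\,\ell=\xi$$
has a unique solution $f=f(x)$, because its left side has derivative at least $1/2$ in $f$. The function $f$ is smooth, equals $\xi$ when $\xi\le1/2$, and satisfies
$$\nabla f=\frac{(1,\,-\kappa\chi(f)a)}{1+\kappa\chi'(f)\ell},\qquad\|\nabla f\|\le3.$$

Define $F_2(\xi,u)=(f,Du)$. It is injective, because $Du$ determines $u$, and then $f$ determines $\xi$.

For two points $x,\tilde x$, the mean value theorem gives $f^*$ between $f$ and $\tilde f$ with
$$\tilde\xi-\xi-\kappa\chi(f)(\tilde\ell-\ell)=(\tilde f-f)\big(1+\kappa\chi'(f^*)\tilde\ell\big).$$
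Consequently
$$\tilde f-f-\langle\nabla f(x),\tilde x-x\rangle=\kappa\,\frac{\chi'(f)\ell-\chi'(f^*)\tilde\ell}{1+\kappa\chi'(f)\ell}\,(\tilde f-f).$$
The fraction is bounded in absolute value by $C_5\|\tilde x-x\|$, with $C_5$ independent of $\kappa$. The second component of $F_2$ is linear. So (T) holds for small $\kappa$.

Here $b_0=-(1,0)$ and $A_0^*b_0=-(1,-\kappa a)$. As in (a), for small $\kappa$ the first CG iterate is accepted, and
$$x_1=(1-t,\;t\kappa a),\qquad\|x_1\|<1/2.$$
Now $|u_i|=t\kappa/(2i)$. Lemma 8 excludes the rate $O(\delta^\sigma)$ for every $\sigma\in(0,1)$, and hence for every $\sigma>0$. ∎
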